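\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\U}{\overline{U}}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\title[Type I blow-up for the Euler-Poisson system]{Rigidity and generic structure of Type I blow-up for the pressureless Euler-Poisson system in all dimensions}
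\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the blow-up of smooth solutions to the cold ion Euler-Poisson system on $\R^d$, for every $d\ge1$ and without symmetry. A blow-up at time $T_*$ is called Type I if $(T_*-t)(\|\rho\|_{L^\infty}+\|\nabla^2\phi\|_{L^\infty})$ is integrable in time. We prove that in every Type I blow-up the particle flow keeps its full Sobolev regularity up to $T_*$, and the density grows exactly like $(T_*-t)^{-1}$. For irrotational flows it suffices that $\|\rho\|_{L^\infty}\lesssim(T_*-t)^{-\gamma}$ for some $\gamma<2$. The Type I data form an open set. An open dense subset of them blow up at a single point, with a $C^{1/3}$ velocity and an explicit anisotropic density profile. This subset contains all large multiples of a generic velocity field. The results extend a theorem of Bae, Kim and Kwon on one-dimensional data close to a self-similar profile.

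\noindent{\it Keywords}: Euler-Poisson system; Cold ion; Type I blow-up; Generic singularity; Lagrangian flow
\end{abstract}

\maketitle

\section{Introduction}
Cold ions moving among electrons in thermal equilibrium obey the dimensionless system
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+\dv(\rho u)=0,\\
&u_t+u\cdot\nabla u=-\nabla\phi,\label{EP2}\\
&-\Delta\phi=\rho-e^\phi.\label{EP3}
\end{align}
\end{subequations}
Here $x\in\R^d$ with $d\ge1$, $\rho>0$ and $u$ are the density and velocity of the ions, and $\phi$ is the electric potential.

For $d=3$, small irrotational perturbations of the constant state are global \cite{EJW}. For $d=1$, conditions for breakdown are given in \cite{BCK,CKKT}, and the singularity was described by Bae, Kim and Kwon \cite{BKK}. They take $(\rho_0-1,u_0)\in H^4\times H^5$ with $u_0$ close, in weighted norms, to a strongly compressed self-similar Burgers profile. Using the modulation method of \cite{BSV}, they prove that $u$ stays bounded in $C^{1/3}$ and in no better H\"older space, and that $\rho$ behaves like $(T_*-t+|x-x_*|^{2/3})^{-1}$. They conjecture that a generic blow-up is of this kind. Numerical evidence for a different, peaked singularity appears in \cite{BMW}.

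For $d=2,3$, generic singularities are understood when there is no force, so that the flow is explicit \cite{BCH,CEH}. Shock formation is known for the electron system with pressure \cite{QZ}. For self-gravitating dust, collapse onto a sheet is Zel'dovich's pancake \cite{Z}, and the regularity of the flow up to that time has been studied through perturbation series and numerics \cite{RF,RH}. We know of no published description of the singularities of \eqref{EP} for $d\ge2$. The obstacle is that $\nabla^2\phi$ is then a singular integral of an unbounded density, whereas for $d=1$ it equals $e^\phi-\rho$.

In this paper we replace closeness to a profile by a bound on the blow-up rate, and we work in every dimension. As in Alinhac's geometric blow-up \cite{Al}, we show that the singularity is the degeneration of a regular change of variables. The main tool is an algebraic identity which allows the electric field to be differentiated in Lagrangian variables while the Jacobian tends to zero.

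\subsection{The Burgers profile}
Let $\U$ be the odd decreasing function defined by $\zeta+\U(\zeta)+\U(\zeta)^3=0$. It is the stable self-similar profile of the Burgers equation, and
\begin{equation}\label{Ubar}
\U'=-\frac1{1+3\U^2},\qquad |\U'(\zeta)|\sim\frac1{1+|\zeta|^{2/3}}.
\end{equation}
It enters our conclusions but not our hypotheses.

\subsection{Initial data and main results}
Fix an integer $s>d/2+3$ and put
\[
\cD^s=\{(\rho_0,u_0):\ \rho_0-1\in H^{s-1}(\R^d),\ u_0\in H^s(\R^d),\ \inf\rho_0>0\},
\]
with the topology of $H^{s-1}\times H^s$. Let $T_*$ be the life span of the solution with these data at $t=0$. Its flow is defined by $X_t=u(X,t)$, $X(a,0)=a$. We write
\[
V=X_t,\qquad M=\nabla X,\qquad J=\det M,\qquad \tau=T_*-t,\qquad \Lambda=\|\rho\|_\infty+\|\nabla^2\phi\|_\infty .
\]
Here $\|\cdot\|_p$ is the $L^p$ norm. The space $C^k$ carries the supremum norm of the derivatives up to order $k$, and $[\,\cdot\,]_{C^\beta}$ is the H\"older seminorm on $\R^d$. We write $f\sim g$ if $f\lesssim g\lesssim f$, with constants independent of time.

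We call $X$ a \emph{transversal collapse} at time $T$ if
\[
X-\id\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),
\]
$J>0$ for $t<T$, the function $J(\cdot,T)$ has a zero, and $J_t(\cdot,T)<0$ at each of its zeros. The collapse is \emph{nondegenerate} if $J(\cdot,T)$ has exactly one zero and its Hessian there is positive definite.

\begin{theorem}\label{thm1}
Let $(\rho_0,u_0)\in\cD^s$ and $T_*<\infty$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\int_0^{T_*}\tau\Lambda\,dt<\infty$.
\item $\|\rho\|_\infty\lesssim\tau^{-\gamma}$ for some $\gamma<2$, and $\|\nabla u-\nabla u^T\|_\infty\lesssim\tau^{-1}$.
\item $\|\rho\|_\infty\sim\|\nabla u\|_\infty\sim\Lambda\sim\tau^{-1}$ for $t$ near $T_*$.
\item The flow extends to a transversal collapse at time $T_*$.
\end{enumerate}
\end{theorem}

We then say that the blow-up is of \emph{Type I}. Let $\cT^s\subset\cD^s$ be the set of such data, and let $\cC^s\subset\cT^s$ be the set for which the collapse is nondegenerate.

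\begin{theorem}\label{thm2}
\leavevmode
\begin{enumerate}[(i)]
\item The set $\cT^s$ is open in $\cD^s$, and $T_*$ is continuous on it.
\item The set $\cC^s$ is open in $\cD^s$ and dense in $\cT^s$.
\item There is an open dense set $\cV^s\subset H^s(\R^d;\R^d)$ such that, whenever $v\in\cV^s$ and $(\rho_0,v)\in\cD^s$, we have $(\rho_0,\lambda v)\in\cC^s$ for all sufficiently large $\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Let $(\rho_0,u_0)\in\cC^s$. Let $a_*$ be the zero of $J(\cdot,T_*)$, and put $x_*(t)=X(a_*,t)$ and $x_*=x_*(T_*)$. Then $\rho$ and $\nabla u$ are bounded outside every neighborhood of $(x_*,T_*)$, and the following hold.
\begin{enumerate}[(i)]
\item For $0<\beta\le1/3$, we have $\sup_{t<T_*}[u(\cdot,t)]_{C^\beta}<\infty$.
\item For $1/3<\beta\le1$, we have $[u(\cdot,t)]_{C^\beta}\sim\tau^{-(3\beta-1)/2}$ for $t$ near $T_*$.
\item There are constants $m,b>0$, a unit vector $\nu$, a vector $w$ with $w\cdot\nu=1/b$, a positive definite quadratic form $q$ on $\nu^\perp$, and a continuous function $g(y,t)$, of class $C^3$ in $y\in\nu^\perp$ with $g(0,t)=0$, with the following property. Write
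\[
x=x_*(t)+y+(g(y,t)+z)\nu,\qquad \theta=\tau+q(y),\qquad \zeta=bz\,\theta^{-3/2}.
\]
Then, as $(x,t)\to(x_*,T_*)$ with $t<T_*$,
\begin{equation}\label{profile}
\rho(x,t)=(m+o(1))\,\frac{|\U'(\zeta)|}{\theta},\qquad
u(x,t)-u(x-z\nu,t)=(w+o(1))\,\theta^{1/2}\,\U(\zeta).
\end{equation}
In particular,
\begin{equation}\label{rough}
\rho(x,t)\sim\frac1{(T_*-t)+|y|^2+|z|^{2/3}}.
\end{equation}
\end{enumerate}
\end{theorem}

The solutions of \cite{BKK} satisfy (b), so they are of Type I. For $d=1$ there is no variable $y$. Theorem~\ref{thm3} then gives the conclusions of \cite[Theorem 1.1]{BKK}, with exact asymptotics in place of two-sided bounds and with one derivative less on the data. The profile has to be centered at a moving point, as it is in the proof in \cite{BKK}, because $|x_*(t)-x_*|$ is in general of order $\tau\gg\tau^{3/2}$. For $d\ge2$ the density concentrates on a curved sheet of width $\tau^{1/2}$ and thickness $\tau^{3/2}$.

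Theorem~\ref{thm1} exhibits a gap in the possible blow-up rates. For an irrotational flow, either $\|\rho\|_\infty\sim\tau^{-1}$, or $\limsup_{t\to T_*}\tau^\gamma\|\rho\|_\infty=\infty$ for every $\gamma<2$. For $d=2$ the ratio $\operatorname{curl}u/\rho$ is transported, so Type I is equivalent to $\|\rho\|_\infty\lesssim\tau^{-1}$ for all flows. Appendix~\ref{example} gives an explicit solution, unbounded at spatial infinity, that collapses in a different way at a rate which only just violates (a).

Theorem~\ref{thm2} proves the genericity conjecture of \cite{BKK}, in all dimensions, within the Type I class and at large amplitude. We do not prove the unrestricted statement that $\cC^s$ is dense among all data with $T_*<\infty$. By our results, that statement is equivalent to the density of $\cT^s$ among those data.

\emph{Outline of the paper:} Section~\ref{sec2} states the estimates for the electric field and deduces Theorem~\ref{thm1}, Theorem~\ref{thm2}(i)--(ii) and Theorem~\ref{thm3}. The field estimates are proved in Section~\ref{sec3}. Section~\ref{sec4} treats the pressureless Euler system and proves Theorem~\ref{thm2}(iii). The Appendix contains two differential inequalities and the explicit solution.

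\section{Stability estimates in the Lagrangian variables}\label{sec2}

\subsection{Lagrangian variables}
To treat large data, we allow the right side of \eqref{EP2} to be $-\kappa\nabla\phi$ with a \emph{coupling} $\kappa\in[0,1]$. Unless stated otherwise, $\kappa=1$.

\begin{lemma}\label{local}
Data in $\cD^s$ have a unique maximal solution
\[
(\rho-1,u,\phi)\in C([0,T_*);H^{s-1}\times H^s\times H^{s+1}),
\]
and $0<\inf\rho\le e^\phi\le\sup\rho$ at each time. If $T_*<\infty$, then $\int_0^{T_*}\|\nabla u\|_\infty dt=\infty$. In particular, $T_*$ does not depend on $s$.
\end{lemma}

This is the standard local theory; see \cite{LLS}, and \cite{BKK} for the continuation criterion. Its proof is the same for all $d$ and $\kappa$. The Poisson equation gives $\|\nabla\phi\|_{H^s}\le C\|\rho-1\|_{H^{s-1}}$, where $C$ depends on $\|\log\rho\|_\infty$. The usual transport estimates bound the logarithmic derivative of $\|\rho-1\|_{H^{s-1}}+\|u\|_{H^s}$ by $C(1+\|\nabla u\|_\infty)$. Finally, $\int\|\nabla u\|_\infty dt$ controls $\|\log\rho\|_\infty$.

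A map with $X-\id\in H^s$ and $\inf J>0$ is a proper local diffeomorphism, hence a diffeomorphism. These maps form a topological group, which acts continuously by composition on $H^k$ for $0\le k\le s$ \cite{IKT}. Put
\[
A=\cof M=JM^{-T},\qquad \Phi=\phi\circ X,\qquad E=-\nabla\phi\circ X,
\]
where $M_{ik}=\dd_kX_i$, and $A=1$ if $d=1$. The flow satisfies $X-\id\in C^2([0,T_*);H^s)$ and
\begin{equation}\label{Lag}
X_{tt}=\kappa E,\qquad \rho\circ X=\rho_0/J,\qquad \nabla u\circ X=M_tM^{-1},\qquad J_t=A:M_t .
\end{equation}

\subsection{Estimates for the electric field}
A \emph{state} is a pair $(X,\rho_0)$ with $X-\id\in H^s$, $\inf J>0$, $\rho_0-1\in H^{s-1}$ and $\inf\rho_0>0$. It determines $\rho=(\rho_0/J)\circ X^{-1}$, and hence $\phi$, $\Phi$, $E$ and $\Lambda$. We set
\[
\mu=\inf J\in(0,1],\qquad L=1+\log(1/\mu),\qquad \cN=\|X-\id\|_{H^s}+\|\rho_0-1\|_{H^{s-1}}.
\]
A family of states is \emph{admissible} if the functions $X-\id$, $M$, $1/|A|$, $\rho_0$ and $1/\rho_0$ are uniformly bounded, and the matrices $M$ have a common modulus of continuity. No lower bound on $\mu$ is required. The bound on $1/|A|$ says that $M$ degenerates in at most one direction.

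\begin{proposition}\label{field}
On an admissible family, with constants depending only on the family and on $s$,
\begin{gather}
\|\Phi\|_\infty\lesssim1,\qquad \|E\|_{H^{s-1}}\lesssim L^s\cN,\label{F1}\\
\|E\|_{H^s}\lesssim\Lambda\cN,\label{F2}\\
\mu^{-1}\lesssim\Lambda\lesssim\mu^{-1}(1+\|\nabla M\|_\infty+\|\nabla\rho_0\|_\infty).\label{F3}
\end{gather}
Any two states of the family satisfy
\begin{equation}\label{F4}
\|E-\wt E\|_2\lesssim(\Lambda+\wt\Lambda)\big(\|X-\wt X\|_2+\|\rho_0-\wt\rho_0\|_2\big).
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec3}. The essential point is that \eqref{F2} is linear in both $\Lambda$ and $\cN$, for every $s$.

\subsection{Continuation near a transversal collapse}
\begin{lemma}\label{nbhd}
Let $X$ be a transversal collapse at time $T$. For $\delta>0$, let $\cU$ be the set of pairs $(\wt X,\wt V)$ such that
\[
\|\wt X-X(t)\|_{C^2}+\|\wt V-V(t)\|_{C^1}\le\delta\quad\text{for some }t\in[0,T].
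\]
There are $c,\delta>0$ such that every pair in $\cU$ satisfies $|\wt A|\ge c$, and $\wt A:\nabla\wt V\le-c$ wherever $\wt J\le c$. Consequently, if $(\wt X,\wt X_t)\in\cU$ for $t_1\le t\le t_2$, then
\begin{equation}\label{mono}
\wt J(a,t_1)\ge\min\{c,\ \wt J(a,t_2)+c(t_2-t_1)\}.
\end{equation}
\end{lemma}

\begin{proof}
At the zeros of $J$ we have $A:M_t<0$, so $A$ vanishes nowhere. Also $M\to I$ as $|a|\to\infty$, uniformly in $t$. By compactness there is $c>0$ such that $|A|\ge2c$, and $J_t\le-2c$ wherever $J\le2c$. The first assertion follows for small $\delta$. Thus, once $\wt J(a,\cdot)$ is at most $c$, it keeps decreasing at rate at least $c$. This gives \eqref{mono}.
\end{proof}

Consider states that come from pairs in $\cU$, with densities $\rho_0$ that are bounded in $C^1$ and bounded below. They form an admissible family, and \eqref{F3} gives $\Lambda\sim\mu^{-1}$ on it.

\begin{proposition}\label{stab}
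Suppose that the flow $X$ with data $(\rho_0,u_0)\in\cD^s$ and coupling $\kappa$ is a transversal collapse at time $T$. Let $(\rho_0^j,u_0^j)\to(\rho_0,u_0)$ in $\cD^s$ and $\kappa_j\to\kappa$. For large $j$, the corresponding flow $X^j$ is a transversal collapse at a time $T_j$, and $T_j\to T$. Uniformly in $j$ and $t\le T_j$,
\begin{equation}\label{unif}
\|V^j(t)\|_{H^{s-1}}\lesssim1,\qquad \mu_j(t)\gtrsim T_j-t.
\end{equation}
If $X$ is nondegenerate, then so is $X^j$ for large $j$.
\end{proposition}

\begin{proof}
Put $(X,V)(t)=(X,V)(T)$ for $t>T$. Let $T_j$ be the supremum of the times $t\le T+1$, within the life span of $X^j$, such that
\begin{equation}\label{boot}
\|X^j-X\|_{C^2}+\|V^j-V\|_{C^1}\le\delta\quad\text{on }[0,t].
\end{equation}
By \eqref{mono}, we have $\mu_j(t)\gtrsim T_j-t$ on $[0,T_j)$. Hence \eqref{F2} gives
\[
\|X^j(t)-\id\|_{H^s}\le t\|u^j_0\|_{H^s}+C\int_0^t\frac{t-t'}{T_j-t'}\big(1+\|X^j(t')-\id\|_{H^s}\big)dt'.
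\]
By Gr\"onwall's inequality, $X^j-\id$ is bounded in $H^s$. It therefore extends continuously in $H^s$ to $t=T_j$. Next, \eqref{F1} gives $\|V_t^j\|_{H^{s-1}}\lesssim(1+|\log(T_j-t)|)^s$. So $V^j$ is bounded in $H^{s-1}$ and equicontinuous in time. By interpolation, $(X^j-\id,V^j)$ is equicontinuous in time on $[0,T_j]$ with values in $C^3\times C^1$.

Fix $\eta>0$. For $t\le\min\{T_j,T\}-\eta$ we have $\Lambda+\Lambda_j\lesssim1/\eta$. By \eqref{F1} and \eqref{F4},
\[
\|(X^j-X)_{tt}\|_2\le C_\eta\big(\|X^j-X\|_2+\|\rho_0^j-\rho_0\|_2+|\kappa_j-\kappa|\big).
\]
Hence $(X^j-X,V^j-V)\to0$ in $L^2$, uniformly on this interval. By interpolation the convergence holds in $C^3\times C^1$. By equicontinuity it is uniform on $[0,\min\{T_j,T\}]$.

If $T_j>T$, then $T_j-T\lesssim\mu_j(T)\to\mu(T)=0$. So $\limsup T_j\le T$, and the convergence is uniform on $[0,T_j]$. For large $j$ we thus have $T_j<T+1$, and \eqref{boot} holds with $\delta/2$. Hence $T_j$ is the life span of $X^j$.

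We must have $\mu_j(T_j)=0$, since otherwise $\nabla u^j$ would be bounded, contrary to Lemma~\ref{local}. As $\mu(t)>0$ for $t<T$, this forces $T_j\to T$. Transversality follows from Lemma~\ref{nbhd}.

Finally, $J^j(\cdot,T_j)\to J(\cdot,T)$ in $C^2$. If $X$ is nondegenerate, the zeros of $J^j(\cdot,T_j)\ge0$ lie in a small ball on which its Hessian is positive definite. So there is only one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Write $T=T_*$. Clearly (c) implies (b). Steps 1--3 prove that (a) implies (d), Step 4 that (d) implies (c), and Steps 5--6 that (b) implies (a).

\emph{Step 1: admissibility.} Assume (a). Since $M_{tt}=-(\nabla^2\phi\circ X)M$,
\[
\|M(t)\|_\infty\le C+C\int_0^t(T-t')\Lambda(t')\|M(t')\|_\infty dt'.
\]
So $M$ is bounded, and it converges uniformly as $t\to T$. Thus $M-I$ is a continuous path on $[0,T]$ in the space of continuous functions vanishing at infinity. In particular, the matrices $M(t)$ have a common modulus of continuity.

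Since $J$ is bounded above, $\rho$ is bounded below. Lemma~\ref{local} gives $\|\phi\|_\infty\lesssim\Lambda$, whence $\|\nabla\phi\|_\infty\lesssim\Lambda$. Integrating $X_{tt}=E$ twice shows that $X-\id$ is bounded.

If $M(a,T)v=0$, then Lemma~\ref{ode1} gives $|M(a,t)v|\lesssim\tau$. A kernel of dimension at least two would give $J(a,t)\lesssim\tau^2$. Then $\Lambda\gtrsim\tau^{-2}$, contrary to (a). Therefore $A$ vanishes nowhere on $\R^d\times[0,T]$, and $|A|$ is bounded below by compactness. The states $(X(t),\rho_0)$, $t<T$, form an admissible family.

\emph{Step 2: regularity.} By \eqref{F2},
\[
\|X(t)-\id\|_{H^s}\le C+C\int_0^t(T-t')\Lambda(t')\big(1+\|X(t')-\id\|_{H^s}\big)dt'.
\]
So $\cN$ is bounded. Then $\int\tau\|X_{tt}\|_{H^s}dt<\infty$, and $X-\id\in C([0,T];H^s)$. By \eqref{F1} and \eqref{F3}, we have $\|V_t\|_{H^{s-1}}\lesssim L^s\lesssim\Lambda^{1/3}$. Moreover,
\[
\int_0^T\Lambda^{1/3}dt\le\Big(\int_0^T\tau\Lambda\,dt\Big)^{1/3}\Big(\int_0^T\tau^{-1/2}dt\Big)^{2/3}<\infty.
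\]
Hence $V\in C([0,T];H^{s-1})$.

\emph{Step 3: transversality.} The function $J(\cdot,T)$ has a zero, since otherwise $\nabla u$ would be bounded. We have
\[
J_{tt}=A:M_{tt}+O(|M_t|^2),\qquad A:M_{tt}=-J\,\Delta\phi\circ X=\rho_0-Je^\Phi .
\]
So $J_{tt}$ is bounded, by \eqref{F1}. At a zero of $J(\cdot,T)$ we have $J_t\le0$. Equality would give $J(a,t)\lesssim\tau^2$, again contrary to (a). This proves (d).

\emph{Step 4.} Assume (d). Then $\mu\gtrsim\tau$ by \eqref{mono}, and $\mu\lesssim\tau$ because $J_t$ is bounded. Hence $\|\rho\|_\infty\sim\Lambda\sim\tau^{-1}$ and $\|\nabla u\|_\infty\lesssim\tau^{-1}$. For $t$ near $T$, we have $\dv u\circ X=J_t/J\le-c/\mu$ at a minimum point of $J$. This proves (c).

\emph{Step 5: a logarithmic bound.} Assume (b), with $0<\gamma<2$. Put
\[
Z(t)=1+\log(T/\tau)+\int_0^t\|\nabla u\|_\infty dt'.
\]
In the spirit of \cite{BKM}, we claim that
\begin{equation}\label{logb}
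\|\nabla^2\phi\|_\infty\lesssim\tau^{-\gamma}Z.
\end{equation}
The continuity equation and Lemma~\ref{local} give $|\log\rho|+|\phi|\lesssim Z$ and $\|\Delta\phi\|_\infty\le\|\rho\|_\infty$. Hence $\|\nabla\phi\|_\infty\lesssim e^{CZ}$. The energy
\[
\int\tfrac12\rho|u|^2+\tfrac12|\nabla\phi|^2+(\phi-1)e^\phi+1\,dx
\]
is conserved, so $\|\nabla\phi\|_2\lesssim1$. Fix $p$ with $\max\{d,2\}<p<\infty$. The Calder\'on--Zygmund inequality gives
\[
\|\nabla^3\phi\|_p\lesssim\|\nabla\rho\|_p+\|\rho\|_\infty\|\nabla\phi\|_p\lesssim\|\nabla\rho\|_p+e^{CZ}.
\]
Differentiating \eqref{EP} in $x$, we obtain
\begin{align*}
\frac d{dt}\|\nabla^2u\|_p&\lesssim\|\nabla u\|_\infty\|\nabla^2u\|_p+\|\nabla^3\phi\|_p,\\
\frac d{dt}\|\nabla\rho\|_p&\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_p+\|\rho\|_\infty\|\nabla^2u\|_p.
\end{align*}
Since $\tau\|\rho\|_\infty\lesssim\tau^{-1}$, the quantity $Y=\|\nabla^2u\|_p+\tau\|\nabla\rho\|_p$ satisfies $Y'\lesssim Z'Y+e^{CZ}$. So $Y\lesssim e^{CZ}$, and $\|\nabla^3\phi\|_p\lesssim e^{CZ}$, with a larger $C$. For every integer $n\ge1$, a Littlewood--Paley decomposition gives
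\[
\|\nabla^2\phi\|_\infty\lesssim\|\phi\|_\infty+n\|\Delta\phi\|_\infty+2^{-n(1-d/p)}\|\nabla^3\phi\|_p.
\]
Taking $n$ comparable to a large multiple of $Z$ proves \eqref{logb}.

\emph{Step 6: a Riccati argument.} Let $\Sigma$ and $\Omega$ be the symmetric and antisymmetric parts of $\nabla u$. Put $R=\tau^{-1}+\tau^{-\gamma/2}Z^{1/2}$, which is increasing. By (b) and \eqref{logb},
\[
(\dd_t+u\cdot\nabla)\Sigma+\Sigma^2=-\Omega^2-\nabla^2\phi=O(R^2).
\]
Along each trajectory, the largest and the smallest eigenvalue of $\Sigma$ therefore satisfy $\lambda'\le-\lambda^2+CR^2$, in the sense of right derivatives. So the largest eigenvalue is at most $CR$.

Let $\Theta(t)$ be the supremum in $x$ of the negative part of the smallest eigenvalue. It is locally Lipschitz, and it is attained when positive. Thus $\Theta'\ge\Theta^2-CR^2$ almost everywhere on $\{\Theta>0\}$. Moreover, $Z'\lesssim\Theta+R$. Since $Z\to\infty$, there is $t_0<T$ such that
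\[
\frac{R'}R\le\frac1\tau+\frac{Z'}{2Z}\le2R+\frac\Theta4\qquad\text{on }[t_0,T).
\]
Choose a large constant $r\ge8$. Whenever $t\ge t_0$ and $\Theta\ge rR$, we have $\Theta'/\Theta\ge3\Theta/4$ and $R'/R\le\Theta/2$.

Suppose that $\Theta\ge rR$ at some time $t_1\ge t_0$. Then $\Theta/R$ increases from then on, and $\Theta'\ge3\Theta^2/4$. Since $\Theta(t_1)\ge r/(T-t_1)$, the function $\Theta$ becomes infinite before time $T$, which is impossible.

Hence $\Theta\lesssim R$, and $Z'\lesssim\tau^{-1}+\tau^{-\gamma/2}Z$. As $\gamma<2$, Gr\"onwall's inequality gives $Z\lesssim1+\log(T/\tau)$. Now \eqref{logb} implies (a). \qed

\subsection{Proof of Theorem~\ref{thm2}(i)--(ii)}
Assertion (i) and the openness of $\cC^s$ follow from Theorem~\ref{thm1} and Proposition~\ref{stab}. For density, we perturb the solution just before the blow-up time and solve backward. The perturbation is given by the next lemma, where $H^\infty=\bigcap_kH^k$.

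\begin{lemma}\label{pert}
Let $X$ be a transversal collapse at time $T$ with $X(T)-\id,\,V(T)\in H^\infty$, and let $J(a_*,T)=0$. There is $W\in H^\infty$ with $\nabla W(a_*)=0$ such that, for all small $\ve>0$,
\begin{equation}\label{Jeps}
J^\ve:=\det\nabla(X(T)+\ve W)\gtrsim\ve\min\{1,|a-a_*|^2\},\qquad J^\ve(a_*)=0.
\end{equation}
\end{lemma}

\begin{proof}
All functions are evaluated at time $T$. Put $V_*=V(a_*)$ and $\alpha=-J_t(a_*)>0$. The matrix $A(a_*)$ has rank one, say $A(a_*)=n\otimes\ell$, and $n\cdot M_t(a_*)\ell=-\alpha$. Define
\[
\sigma(a)=-\alpha^{-1}n\cdot M_t(a_*)(a-a_*),\qquad \varrho(a)=\sigma^2+|a-a_*-\sigma\ell|^2.
\]
Then $\varrho\sim|a-a_*|^2$ and $\ell\cdot\nabla\sigma=1$. Also $\ell\cdot\nabla\varrho=2\sigma$, and
\[
A^T(V-V_*)=-\alpha\sigma\ell+O(|a-a_*|^2).
\]
Let $\psi$ be smooth, concave and nondecreasing, equal to the identity near $0$, and constant on $[r^2,\infty)$. Put
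\[
\chi=\psi(\varrho),\qquad W=-\chi\,(V-V_*)-\psi(r^2)V_*.
\]
Outside a ball, $W$ is a constant multiple of $V$, so $W\in H^\infty$. Concavity gives $\varrho\psi'(\varrho)\le\chi$. Hence $|\nabla W|\lesssim\chi$, and
\[
J^\ve=J+\ve A:\nabla W+O(\ve^2\chi^2),\qquad A:\nabla W=-\chi J_t-\nabla\chi\cdot A^T(V-V_*).
\]
On $\{\varrho\le r^2\}$ we obtain
\[
A:\nabla W\ge\alpha\chi+2\alpha\psi'(\varrho)\sigma^2-Cr\chi,
\]
with $C$ independent of $r$. Fix $r$ with $Cr\le\alpha/2$. On $\{\varrho\ge r^2,\ J\le c\}$ we have $A:\nabla W=-\chi J_t\ge c\chi$, by Lemma~\ref{nbhd}. On $\{J\ge c\}$ we have $J^\ve\ge c/2$ for small $\ve$. Thus $J^\ve\gtrsim\ve\chi$ everywhere.
\end{proof}

Since $\cT^s$ is open, it suffices to approximate data in $\cT^s$ with $\rho_0-1,u_0\in H^\infty$. Condition (a) does not involve $s$. So Theorem~\ref{thm1} gives $X-\id,\,V\in C([0,T];H^k)$ for all $k$, where $T=T_*$. Take $W$ from Lemma~\ref{pert}, and put
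\[
\eta=\ve^4,\qquad t_\ve=T-\eta,\qquad \wt X(t_\ve)=X(t_\ve)+\ve W,\qquad \wt V(t_\ve)=V(t_\ve).
\]
Apply \eqref{mono} to the path $X(t)+\ve W$ on $[t_\ve,T]$. This gives $\wt\mu(t_\ve)\ge c\eta$. Evaluating at $a_*$ gives $\wt\mu(t_\ve)\lesssim\eta$.

So $\wt X(t_\ve)$ is a diffeomorphism. Together with $\wt V(t_\ve)$ and $\rho_0$, it defines smooth Eulerian data at time $t_\ve$. Solve \eqref{EP} in both time directions, and let $\wt X$ move with the resulting velocity. Then $\wt X_{tt}=\wt E$ is the field of the state $(\wt X,\rho_0)$.

\emph{Step 1: backward in time.} Let $(t_1,t_\ve]$, with $t_1\ge0$, be the largest interval on which the new solution exists and $\|\wt X-X\|_{C^2}+\|\wt V-V\|_{C^1}\le\delta$. On this interval \eqref{mono} gives $\wt\mu\gtrsim T-t$. By \eqref{F2} and \eqref{F4}, for each $k\ge s$,
\[
\|\wt X_{tt}\|_{H^k}\lesssim\frac{1+\|\wt X-\id\|_{H^k}}{T-t},\qquad
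\|(\wt X-X)_{tt}\|_2\lesssim\frac{\|\wt X-X\|_2}{T-t}.
\]
Lemma~\ref{ode2} yields
\[
\|\wt X-\id\|_{H^k}+\|\wt V\|_{H^k}\lesssim\log(1/\ve),\qquad
\|\wt X-X\|_2+\|\wt V-V\|_2\lesssim\ve\log(1/\ve).
\]
By interpolation,
\[
\|\wt X-X\|_{H^{k-1}}+\|\wt V-V\|_{H^{k-1}}\lesssim\ve^{1/k}\log(1/\ve).
\]
For small $\ve$ this improves the bound by $\delta$. Since $\wt\mu\gtrsim\eta$, Lemma~\ref{local} shows that the solution continues to $t=0$. Moreover, $\wt X(0)-\id\to0$ and $\wt V(0)\to u_0$ in every $H^k$. So its Eulerian data at $t=0$ converge to $(\rho_0,u_0)$ in every $\cD^k$.

\emph{Step 2: forward in time.} Apply Proposition~\ref{stab} with $s+1$ in place of $s$. The new flow $\wt X\circ\wt X(0)^{-1}$ is a transversal collapse at a time $T_\ve>t_\ve$. Relabelling by $\wt X(0)$ affects neither nondegeneracy nor the bounds \eqref{unif}. Hence $\wt V$ is bounded in $C^3$, and $T_\ve-t_\ve\lesssim\wt\mu(t_\ve)\lesssim\eta$. It follows that
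\[
\|\wt X(T_\ve)-X(T)-\ve W\|_{C^3}\lesssim\ve^4,\qquad \|\wt J(\cdot,T_\ve)-J^\ve\|_{C^2}\lesssim\ve^4.
\]
By \eqref{Jeps}, the zeros of $\wt J(\cdot,T_\ve)\ge0$ lie in a ball $|a-a_*|\le C\ve^{3/2}$. Also by \eqref{Jeps}, $\nabla^2J^\ve(a_*)\ge c\ve I$. The third derivatives of $J^\ve$ are bounded, so on this ball
\[
\nabla^2\wt J(\cdot,T_\ve)\ge(c\ve-C\ve^{3/2})I>0.
\]
Thus the zero is unique and nondegenerate, and the new data belong to $\cC^s$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Write $T=T_*$. The Jacobian is bounded below outside every neighborhood of $(a_*,T)$. So $\rho$ and $\nabla u$ are bounded outside every neighborhood of $(x_*,T)$.

\emph{Step 1: coordinates.} Put $M_*=M(a_*,T)$, $\alpha=-J_t(a_*,T)$ and $H=\nabla^2J(a_*,T)$. The matrix $M_*$ has rank $d-1$. Let $\nu$ be a unit normal to its range. Let $\ell$ span its kernel, normalized by $H(\ell,\ell)=6\alpha$. Define $\sigma$, $y\in\nu^\perp$ and $Y$ by
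\[
\sigma=\frac{H(\ell,a-a_*)}{6\alpha},\qquad X(a,t)-x_*(t)=y+Y\nu.
\]
The map $a\mapsto(\sigma,y)$ has an invertible differential at $(a_*,T)$. So $(\sigma,y)$ are $C^3$ coordinates on a fixed box $|\sigma|,|y|<r$ for $t$ near $T$, and they depend continuously on $t$.

In these coordinates $J=\omega\,\dd_\sigma Y$, where $\omega$ is continuous and nonzero. Choose the sign of $\nu$ so that $\omega>0$. Put
\[
g(y,t)=Y(0,y,t),\qquad z=Y-g,\qquad b=\omega(a_*,T)/\alpha.
\]

As $(\sigma,y,\tau)\to0$, we have $a-a_*=\sigma\ell+Dy+o(|\sigma|+|y|)$. Here $D$ is linear and injective, and $H(\ell,Dy)=0$. Put $q(y)=H(Dy,Dy)/(2\alpha)$. Taylor expansion of $J$, followed by integration in $\sigma$, gives
\begin{equation}\label{cubic}
J=(1+o(1))\,\alpha(\theta+3\sigma^2),\qquad bz=(1+o(1))(\theta\sigma+\sigma^3).
\end{equation}
In particular, for small $r$ and for $t$ near $T$, the image of the box contains a fixed ball $\mathcal B$ centered at $x_*$. Moreover, $(x,t)\to(x_*,T)$ implies $(\sigma,y)\to0$.

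\emph{Step 2: proof of (iii).} The root of $\theta\sigma_0+\sigma_0^3=bz$ is $\sigma_0=-\theta^{1/2}\U(\zeta)$. For $\sigma>0$, the function $\log(\theta\sigma+\sigma^3)$ has derivative at least $1$ with respect to $\log\sigma$. By oddness and \eqref{cubic}, it follows that $\sigma=(1+o(1))\sigma_0$.

By \eqref{Ubar}, we have $\theta+3\sigma_0^2=\theta/|\U'(\zeta)|$. This proves the formula for $\rho$, with $m=\rho_0(a_*)/\alpha$, and also \eqref{rough}.

The point $x-z\nu$ has coordinates $(0,y)$. Hence
\[
u(x,t)-u(x-z\nu,t)=V(\sigma,y,t)-V(0,y,t)=-(w+o(1))\sigma,\qquad w:=-M_t(a_*,T)\ell.
\]
At $a=a_*$ we have $\nu^TM=-\tau\nu^TM_t(a_*,T)+o(\tau)$ and $\dd_\sigma a\to\ell$. So the identity $J=\omega\,\nu\cdot M\dd_\sigma a$ gives $w\cdot\nu=1/b$. This proves \eqref{profile}.

\emph{Step 3: proof of (i) and (ii).} Let $x,x'\in\mathcal B$ have coordinates $(\sigma,y)$ and $(\sigma',y')$, and put $h=|x-x'|$. Then $|y-y'|\le h$. Since $Y$ is Lipschitz and $\dd_\sigma Y\gtrsim\tau+\sigma^2$,
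\[
\tau|\sigma-\sigma'|+|\sigma-\sigma'|^3\lesssim|Y(\sigma,y,t)-Y(\sigma',y,t)|\lesssim h.
\]
As $V$ is Lipschitz, for $1/3\le\beta\le1$ we obtain
\[
|u(x,t)-u(x',t)|\lesssim h+\min\{h/\tau,\,h^{1/3}\}\lesssim h^\beta\tau^{-(3\beta-1)/2}.
\]
The velocity is bounded, and it is uniformly Lipschitz away from $x_*$. So this estimate holds for all $x,x'$. This proves (i) and the upper bound in (ii). The lower bound follows from \eqref{profile} with $y=0$ and $z=\tau^{3/2}$. \qed

\section{Closure of the field estimates}\label{sec3}
We fix an admissible family of states. Repeated indices are summed.

Let $G>0$ be the kernel of $(1-\Delta)^{-1}$. For a function $g(a)$, let $g_\#=(g/J)\circ X^{-1}$ be the density of the image of $g\,da$ under $X$. Define the matrix $Q=AA^T/|A|^2$ and the operators
\[
S^0g=(G*g_\#)\circ X,\qquad S^1_jg=(\dd_jG*g_\#)\circ X,\qquad
S^2_{jl}g=\big(\dd_j\dd_l(G*g_\#)\big)\circ X+\frac{Q_{jl}\,g}{J}.
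\]
The last term in $S^2$ cancels the most singular part of the second derivative.

\subsection{Bounds in Lebesgue spaces}
\begin{lemma}\label{Lp}
We have
\begin{gather*}
\|S^0g\|_p\lesssim\|g\|_p,\qquad\|S^1g\|_p\lesssim L\|g\|_p\qquad(1\le p\le\infty),\\
\|S^2g\|_p\lesssim_p\mu^{-1}\|g\|_p\qquad(1<p<\infty).
\end{gather*}
Moreover, $\|\psi\circ X\|_2\lesssim\|\psi\|_{H^1}$ for $\psi\in H^1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{meas}
|X^{-1}(B_r(x))|\lesssim\min\{r^{d-1},\,r^d/\mu\}\quad(r\le1),\qquad |X^{-1}(B_r(x))|\lesssim r^d\quad(r\ge1).
\end{equation}
The bound by $r^d/\mu$ is the change of variables formula. The bound for $r\ge1$ holds because $X-\id$ is bounded. This also settles the case $d=1$.

For $d\ge2$, the bounds on $M$ and $1/|A|$ show that the second smallest singular value of $M$ is at least some $c>0$. So for each $a_0$ there is a hyperplane $\Pi$ such that $|M(a_0)v|\ge c|v|$ for $v\in\Pi$. By equicontinuity there is a radius $\delta_0$, independent of $a_0$ and of the state, such that
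\[
|X(a)-X(a')|\ge\tfrac c2|a-a'|\qquad\text{for }a,a'\in B_{\delta_0}(a_0)\text{ with }a-a'\in\Pi.
\]
Thus each slice of $X^{-1}(B_r(x))\cap B_{\delta_0}(a_0)$ parallel to $\Pi$ has diameter $O(r)$. By Fubini's theorem this set has measure $O(r^{d-1})$. A bounded number of such balls cover $X^{-1}(B_1(x))$. This proves \eqref{meas}.

We have $|\nabla G(x)|\lesssim|x|^{1-d}e^{-|x|/2}$. For $d\ge2$ we have $G(x)\lesssim|x|^{3/2-d}e^{-|x|/2}$, and for $d=1$ we have $G=e^{-|x|}/2$. Summing over dyadic shells with \eqref{meas} gives
\begin{equation}\label{schur}
\int G(x-X(a))\,da\lesssim1,\qquad
\int|\nabla G(x-X(a))|\,da\lesssim1+\sum_{j\ge0}\min\{1,2^{-j}/\mu\}\lesssim L,
\end{equation}
uniformly in $x$. Schur's test gives the bounds for $S^0$ and $S^1$.

The bound for $S^2$ follows from the $L^p$ boundedness of $\nabla^2(1-\Delta)^{-1}$ \cite{St}, together with
\[
\|g_\#\|_p\le\mu^{-1+1/p}\|g\|_p,\qquad\|\psi\circ X\|_p\le\mu^{-1/p}\|\psi\|_p.
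\]
Finally, $\|g_\#\|_{H^{-1}}^2=\int g\,S^0g\,da\lesssim\|g\|_2^2$. The last assertion is the dual statement.
\end{proof}

\subsection{Differentiation formulas}
The next lemma is an analogue, for volume potentials, of the classical method of differentiating layer potentials by tangential derivatives. No negative power of $J$ appears in its coefficients.

\begin{lemma}\label{ident}
There are functions $B_{ijlk}(M)$, each a polynomial in $M$ divided by $|A|^2$, such that, with $D_{ijl}g=\dd_k(B_{ijlk}\,g)$,
\begin{align}
\dd_kS^0g&=M_{jk}S^1_jg,\label{I0}\\
\dd_kS^1_jg&=M_{lk}S^2_{jl}g-|A|^{-2}A_{jk}\,g,\label{I1}\\
S^2_{jl}g&=S^0(Q_{jl}g)+S^1_i(D_{ijl}g),\label{I2}\\
\dd_kS^2_{jl}g&=M_{ik}S^1_i(Q_{jl}g)+M_{rk}S^2_{ir}(D_{ijl}g)-|A|^{-2}A_{ik}D_{ijl}g.\label{I3}
\end{align}
The first two formulas hold for $g\in L^2$, and the last two for $g\in H^1$.
\end{lemma}

\begin{proof}
Formulas \eqref{I0} and \eqref{I1} follow from the chain rule and $M^TA=JI$. Formula \eqref{I3} follows from the other three. It remains to prove \eqref{I2}.

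Let $\Gamma_{imlk}=\dd^2\det M/\dd M_{im}\dd M_{lk}$. Differentiate the identity $M_{pk}A_{lk}=J\delta_{pl}$ with respect to $M_{im}$, and multiply by $\xi_p$. This gives
\[
w^m_{il}:=A_{im}\xi_l-A_{lm}\xi_i=\Gamma_{imlk}M_{pk}\xi_p\qquad(\xi\in\R^d).
\]
Direct expansion shows that
\[
|A|^2\xi_j\xi_l-|\xi|^2A_{jm}A_{lm}=\xi_jA_{im}w^m_{il}+\xi_iA_{lm}w^m_{ij}.
\]
Combining the two, we obtain an identity between quadratic forms in $\xi$,
\[
\xi_j\xi_l=|\xi|^2Q_{jl}+\xi_i\xi_p\,M_{pk}B_{ijlk},
\]
with $B$ of the stated form. Multiply its coefficients by $g$, take their images under $X$, and replace $\xi$ by $\nabla_x$ acting on the left. The result is
\[
\dd_j\dd_lg_\#=\Delta(Q_{jl}g)_\#+\dd_i\dd_p(M_{pk}B_{ijlk}g)_\#.
\]
For $h\in H^1$ we have $\dd_p(M_{pk}h)_\#=(\dd_kh)_\#$. Indeed, both sides act on a test function $\psi$ as $-\int h\,\dd_k(\psi\circ X)\,da$. So the last term above equals $\dd_i(D_{ijl}g)_\#$. Convolve with $G$, use $\Delta G=G-\delta_0$, and compose with $X$. This gives \eqref{I2}.
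\end{proof}

\subsection{Higher derivatives}
\begin{lemma}\label{tame}
Let $0\le k\le s-1$ and $g\in H^k\cap L^\infty$. Put $[g]_k=\|g\|_{H^k}+\|g\|_\infty\|M-I\|_{H^k}$. Then
\begin{equation}\label{T1}
\|S^0g\|_{H^{k+1}}+\|S^1g\|_{H^k}\lesssim L[g]_k.
\end{equation}
If $k\ge1$, then also
\begin{equation}\label{T2}
\|S^1g\|_{H^{k+1}}\lesssim\mu^{-1}[g]_k+\|S^2g\|_\infty\|M-I\|_{H^k}.
\end{equation}
\end{lemma}

\begin{proof}
We suppress matrix indices and use the following terminology.
\begin{itemize}
\item A \emph{coefficient of weight $p$} is a product $F(M)\,\dd^{\alpha_1}M\cdots\dd^{\alpha_r}M$. Here $r\ge0$, $|\alpha_i|\ge1$, $\sum|\alpha_i|=p$, and $F$ is smooth on $\{\cof M\ne0\}$.
\item A \emph{monomial of weight $p$} is the product of $\dd^\beta g$ and a coefficient of weight $p-|\beta|$.
\item A \emph{term of type $i$} is an expression $\mathfrak a\,S^ih$, where $\mathfrak a$ is a coefficient of weight $p_1$ and $h$ is a monomial of weight $p_2$. Its weight is $p=p_1+p_2$. A term of type $2$ is \emph{good} if $p_2\ge1$.
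\end{itemize}

Suppose that $1\le p\le k$. Apply H\"older's inequality and the Gagliardo--Nirenberg inequality
\[
\|\dd^\alpha v\|_{2p/|\alpha|}\lesssim\|v\|_\infty^{1-|\alpha|/p}\|v\|_{H^p}^{|\alpha|/p}
\]
to $v=M-I$ and $v=g$. Since $M$ and $F(M)$ are bounded, we get
\[
\|\mathfrak a\|_{2p/p_1}\|h\|_{2p/p_2}\lesssim\big(\|g\|_\infty\|M-I\|_{H^p}\big)^{1-|\beta|/p}\|g\|_{H^p}^{|\beta|/p}\lesssim[g]_k.
\]
Combine this with Lemma~\ref{Lp}; the case $p=0$ is immediate from that lemma. For weights at most $k$, the $L^2$ norms are then bounded as follows: monomials by $C[g]_k$, terms of type $0$ or $1$ by $CL[g]_k$, and good terms by $C\mu^{-1}[g]_k$. In the last case we use that $2\le2p/p_2<\infty$.

By \eqref{I0}--\eqref{I2}, a first derivative of a term of type $0$ or $1$ and weight $p$ is a sum of monomials and terms of type $0$ or $1$, all of weight at most $p+1$. Both $S^1g$ and $\nabla S^0g$ are sums of terms of type $1$ and weight $0$. Differentiating up to $k$ times proves \eqref{T1}. The formula \eqref{I2} is applied here only to monomials of weight at most $k-1$, and these belong to $H^1$.

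By \eqref{I3}, a first derivative of $S^2g$, or of a good term, is a sum of monomials, terms of type $1$ and good terms. The weight increases by at most one. Hence, for $1\le|\gamma|\le k$, the function $\dd^\gamma S^2g$ is a sum of monomials, terms of type $0$ or $1$, and good terms, all of weight at most $|\gamma|$.

Now apply $k$ derivatives to \eqref{I1}. If all of them fall on the factor $M$ in $MS^2g$, we get the last term of \eqref{T2}. Every other contribution has weight at most $k$ and is of one of the kinds estimated above. Since $L\le\mu^{-1}$, this proves \eqref{T2}.
\end{proof}

\subsection{Proof of Proposition~\ref{field}}
\emph{Step 1: the potential.} Since $J$ is bounded above, $\rho$ is bounded below. By the maximum principle, so is $\phi$. Equation \eqref{EP3} reads
\begin{equation}\label{Pois}
(1-\Delta)\phi=(\rho-1)-(e^\phi-1-\phi),\qquad \rho-1=(g_0)_\#,\qquad g_0:=\rho_0-J.
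\end{equation}
As $e^\phi-1-\phi\ge0$, we have $\Phi\le S^0g_0\lesssim1$. Hence $\|\Phi\|_\infty\lesssim1$.

Test \eqref{EP3} with $\phi$, and use $\phi(e^\phi-1)\gtrsim\phi^2$ and Lemma~\ref{Lp}. This gives
\[
\|\phi\|_{H^1}^2\lesssim\int g_0\Phi\,da\lesssim\cN\|\phi\|_{H^1}.
\]
Therefore $\|\Phi\|_2\lesssim\|\phi\|_{H^1}\lesssim\cN$.

\emph{Step 2: proof of \eqref{F1}.} Put $f=g_0-J(e^\Phi-1-\Phi)$. By \eqref{Pois}, we have $\Phi=S^0f$ and $E=-S^1f$. Since $f$ is bounded, $\|E\|_\infty\lesssim L$. Moser's inequality and \eqref{T1} give
\[
\|\Phi\|_{H^{k+1}}+\|E\|_{H^k}\lesssim L\big(\cN+\|\Phi\|_{H^k}\big),\qquad0\le k\le s-1.
\]
By induction, $\|\Phi\|_{H^k}\lesssim L^k\cN$ for $k\le s$, and $\|E\|_{H^{s-1}}\lesssim L^s\cN$.

\emph{Step 3: proof of \eqref{F2} and \eqref{F3}.} We separate the contribution of the electrons, which is smoother. Put $g_1=J(e^\Phi-1)E$. Differentiating \eqref{Pois} gives $\nabla\phi=\nabla G*(g_0)_\#+G*(g_1)_\#$. Hence
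\begin{equation}\label{split}
E=-S^1g_0-S^0g_1,\qquad (\dd_j\dd_l\phi)\circ X=S^2_{jl}g_0-\frac{Q_{jl}\,g_0}J+S^1_l(g_1)_j.
\end{equation}
By Step 2 and the product estimate, $\|g_1\|_\infty\lesssim L$ and $[g_1]_{s-1}\lesssim L^s\cN$. Thus
\[
\|S^0g_1\|_{H^s}\lesssim L^{s+1}\cN\lesssim\mu^{-1}\cN,\qquad\|S^1g_1\|_\infty\lesssim L^2\lesssim\mu^{-1}.
\]
Also $\mu^{-1}\sim\|\rho\|_\infty\le\Lambda$. So the second formula in \eqref{split} gives $\|S^2g_0\|_\infty\lesssim\Lambda$. Now \eqref{T2} gives $\|S^1g_0\|_{H^s}\lesssim\Lambda\cN$, which proves \eqref{F2}.

On the other hand, \eqref{I2} gives
\[
\|S^2g_0\|_\infty\lesssim1+L(\|\nabla M\|_\infty+\|\nabla\rho_0\|_\infty).
\]
Inserting this in \eqref{split} proves \eqref{F3}.

\emph{Step 4: proof of \eqref{F4}.} This is an estimate of Loeper's type \cite{Lo}. For a test function $\psi$,
\[
\int(\rho-\wt\rho)\psi\,dx=\int(\rho_0-\wt\rho_0)\,\psi\circ X\,da+\int\wt\rho_0\,(\psi\circ X-\psi\circ\wt X)\,da.
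\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. We use the pointwise inequality \cite{Ha}
\[
|\psi(x)-\psi(x')|\lesssim|x-x'|\big(\mathcal M|\nabla\psi|(x)+\mathcal M|\nabla\psi|(x')\big),
\]
the $L^2$ boundedness of $\mathcal M$, and Lemma~\ref{Lp}. They give
\[
\|\rho-\wt\rho\|_{H^{-1}}\lesssim\|\rho_0-\wt\rho_0\|_2+(\mu^{-1/2}+\wt\mu^{-1/2})\|X-\wt X\|_2.
\]
Testing the difference of the two Poisson equations with $\phi-\wt\phi$ gives $\|\phi-\wt\phi\|_{H^1}\lesssim\|\rho-\wt\rho\|_{H^{-1}}$. Finally,
\[
\|E-\wt E\|_2\lesssim\|\nabla^2\phi\|_\infty\|X-\wt X\|_2+\wt\mu^{-1/2}\|\nabla(\phi-\wt\phi)\|_2.
\]
These three bounds prove \eqref{F4}. \qed

\section{Pressureless Euler system and large data}\label{sec4}
For $\kappa=0$, the pair $(\rho,u)$ solves the pressureless Euler system, and the flow with initial velocity $v$ is $X=\id+tv$. Let $\cV^s$ be the set of $v\in H^s$ for which this flow is a nondegenerate collapse at some time $T(v)$.

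Since $J=\det(I+t\nabla v)$, this is an explicit condition. The least real eigenvalue of $\nabla v(a)$, taken over all $a$, must be negative and attained at a single point. There it must be algebraically simple and have a positive definite Hessian. Its value is $-1/T(v)$.

For $d=2,3$, genericity of such conditions is proved in \cite{BCH,CEH} by transversality theory. We give a short variational proof for all $d$.

\begin{proposition}\label{gen}
The set $\cV^s$ is open and dense in $H^s$.
\end{proposition}

\begin{proof}
Openness follows from Proposition~\ref{stab} with $\kappa_j=\kappa=0$.

For density, let $v\in C_c^\infty$ be nonzero and supported in a closed ball $\mathcal B$. A moving particle eventually reaches a point outside $\mathcal B$, where another particle is at rest. So $\id+tv$ is not a diffeomorphism for all $t>0$. Hence $\nabla v$ has a negative eigenvalue somewhere.

For a matrix $P$, let $m(P)$ be the least real eigenvalue of $\nabla v(a)+P$ over $a\in\mathcal B$. Set $m(P)=\infty$ if there is none. The function $m$ is lower semicontinuous, and
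\[
m(0)<0,\qquad m(P)\ge-C-|P|,\qquad m(P+tI)=m(P)+t.
\]
Let $P_k$ minimize $m(P)+k|P|^2$, where $|P|$ is the Frobenius norm. Then $P_k\to0$ and $m(P_k)\le m(0)$. Varying $P_k$ in the direction $I$ gives $\tr P_k=-1/(2k)\neq0$.

Let $a\in\mathcal B$ be any point at which $N=\nabla v(a)+P_k-m(P_k)I$ is singular. If $\det(N+R)=0$, then $m(P_k+R)\le m(P_k)$. By minimality,
\begin{equation}\label{Pk}
|P_k+R|\ge|P_k|\qquad\text{whenever }\det(N+R)=0.
\end{equation}
If $\dim\ker N\ge2$, then \eqref{Pk} applies to every $R$ of rank one. This forces $P_k=0$, which is false. So $\cof N\ne0$, and $\{\det=0\}$ is a smooth hypersurface near $N$ with normal $\cof N$. By \eqref{Pk}, $P_k$ is a multiple of $\cof N$. Hence $\tr\cof N\ne0$, which means that the eigenvalue $m(P_k)$ is algebraically simple.

Let $\chi\in C_c^\infty$ equal $1$ near $\mathcal B$, and put $v_k(a)=v(a)+\chi(a)P_ka$. Then $v_k\to v$ in $H^s$, and $\nabla v_k\to0$ uniformly outside $\mathcal B$. So for large $k$, the flow $\id+tv_k$ is a transversal collapse at time $T=-1/m(P_k)$.

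Take $W$ from Lemma~\ref{pert} for this flow. The flow with velocity $v_k+\ve W/T$ has Jacobian $J^\ve$ at time $T$. For small $\ve$ it lies in $\cU$. By Lemma~\ref{nbhd} and \eqref{Jeps}, it is a nondegenerate collapse at time $T$. Thus $v_k+\ve W/T\in\cV^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(iii)]
Let $v\in\cV^s$. Let $(\rho^\kappa,u^\kappa)$ be the solution with data $(\rho_0,v)$ and coupling $\kappa=\lambda^{-2}$. Then $(\rho^\kappa,\lambda u^\kappa)(x,\lambda t)$ solves \eqref{EP} with data $(\rho_0,\lambda v)$. Apply Proposition~\ref{stab} with limiting coupling $0$. It shows that $(\rho_0,\lambda v)\in\cC^s$ for all large $\lambda$, and that $\lambda T_*\to T(v)$.
\end{proof}

\section{Appendix}

\subsection{Two differential inequalities}
In this subsection, $\tau=T-t$ and $\tau'=T-t'$.

\begin{lemma}\label{ode1}
Let $z\in C([0,T])\cap C^2([0,T))$ be vector valued, with $z(T)=0$ and $|z''|\le C\Lambda|z|$. If $\int_0^T\tau\Lambda\,dt<\infty$, then $|z(t)|\lesssim\tau$.
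\end{lemma}

\begin{proof}
Choose $t_0$ with $C\int_{t_0}^T\tau\Lambda\,dt\le1/2$, and put $\tau_0=T-t_0$. The Dirichlet Green function of $[t_0,T]$ is at most $\min\{\tau,\tau'\}$. So for $t\ge t_0$,
\[
|z(t)|\le\frac{\tau}{\tau_0}|z(t_0)|+C\int_{t_0}^T\min\{\tau,\tau'\}\Lambda(t')|z(t')|\,dt'.
\]
For $\eta>0$ we have $\min\{\tau,\tau'\}(\tau'+\eta)\le\tau'(\tau+\eta)$. Hence the finite number $K_\eta=\sup_{t\ge t_0}|z|/(\tau+\eta)$ satisfies $K_\eta\le|z(t_0)|/\tau_0+K_\eta/2$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{ode2}
Let $0<\eta\le1/2$, $0\le t_1<t_2=T-\eta$ and $K\ge0$. Let $Y$ be a $C^2$ function on $(t_1,t_2]$ with values in a Banach space, and suppose that $\|Y''\|\le C\tau^{-1}(\|Y\|+K)$. Then
\[
\|Y\|+\|Y'\|\lesssim\|Y'(t_2)\|+(\|Y(t_2)\|+K)\log(1/\eta),
\]
with a constant depending only on $C$ and $T$.
\end{lemma}

\begin{proof}
Put $p(t)=\sup_{[t,t_2]}\|Y'\|$. Then $\|Y(t)\|\le\|Y(t_2)\|+\tau p(t)$. Hence
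\[
p(t)\le\|Y'(t_2)\|+C(\|Y(t_2)\|+K)\log(T/\eta)+C\int_t^{t_2}p(t')\,dt'.
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{A collapse at the borderline rate}\label{example}
Let $d=2$, and let $r''=-1/r$ with $r(0)=1$ and $r'(0)=0$. Direct substitution shows that
\[
\rho=\frac{3e^{|x|^2/(2r^2)}-2}{r^2},\qquad u=\frac{r'}r\,x,\qquad\phi=\frac{|x|^2}{2r^2}+\log\frac3{r^2}
\]
solves \eqref{EP}. It is an affine motion of the kind familiar from gas dynamics, with flow $X=r(t)a$.

Since $(r')^2=2\log(1/r)$, the function $r$ vanishes at a finite time $T_*$, and $r\sim\tau(\log(1/\tau))^{1/2}$. The matrix $M$ then drops to rank zero. For $a$ in a bounded set,
\[
\rho(X,t)\sim|\nabla^2\phi(X,t)|\sim\frac1{\tau^2\log(1/\tau)}.
\]
So the corresponding integral in (a) diverges only like $\log\log(1/\tau)$. This solution does not belong to $\cD^s$. It shows that \eqref{EP} has a different local collapse mechanism just beyond the threshold in Theorem~\ref{thm1}.

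\end{document}
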